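\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\E{{\mathbb E}\,}\def\P{{\mathbb P}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\e{\varepsilon}\def\G{\Gamma}\def\th{\theta}\def\dd{{\rm d}}
\def\Var{{\rm Var}}\def\osc{{\rm osc}}\def\Y{\widetilde Y}

\title[A Universal Local Limit Theorem]{A Universal Local Limit Theorem with Effective Rate and Application to Weighted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnote{\emph{Mathematics Subject Classification}: Primary: 60G50, 60F05; Secondary: 60B15, 11P70.}
\footnote{\emph{Key words and phrases}: local limit theorem, weighted sums, discrete Gaussian law, Littlewood--Offord problem, subset sums.}}

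\begin{abstract}
We prove a local limit theorem for sums of independent discrete random variables which requires no moment, lattice or arithmetic assumption. Let $\rho$ be the largest atom of the sum and let $\eta\le\rho\le 1/3$. Up to a relative error $\e$ and an additive error $\eta$, the sum is distributed as a projected discrete Gaussian variable of dimension $O(\log(1/\rho))$, plus an independent sum having on average $O(\e^{-2}\log(1/\rho)\log^3(1/\eta))$ nonzero terms. For weighted sums of bounded i.i.d. variables it suffices to delete this number of weights, and this number is optimal up to a constant factor. This answers a problem of Giuliano and Weber. We also obtain a local limit theorem for the subset sums of any set of integers of polynomial density, after deletion of a vanishing proportion of its elements.
\end{abstract}

\section{Introduction and Main Result.}

Let $S=X_1+\ldots+X_n$ be a sum of independent random variables. When the summands lie in a lattice of span $D$, one expects that
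\begin{equation}\label{llt}
\P\{S=x\}\approx\frac{D}{\sqrt{2\pi\Var(S)}}\,e^{-\frac{(x-\E S)^2}{2\Var(S)}} .
\end{equation}
The theory of local limit theorems has mostly consisted in finding conditions under which this formula is correct. Our purpose is to describe the law of $S$ when no condition is imposed.

Gnedenko settled the i.i.d. case. For the non-identically distributed case, studied by Prokhorov, Rozanov, Gamkrelidze and Mukhin among others, see the survey \cite{SW}. Moskvin, Freiman and Yudin \cite{MFY} brought the structure theory of set addition into the subject, and Dolgopyat \cite{Do} treated summands satisfying tightness assumptions. Giuliano and Weber \cite{GW} gave an explicit error term in (\ref{llt}) by extracting Bernoulli parts. Their method needs summands which charge neighbouring lattice points. It therefore misses the weighted sums $\sum w_j\xi_j$ of additive number theory, and their Problem II asks for an approximate local limit theorem for such sums. Sufficient conditions for (\ref{llt}) in this setting are given in \cite{GW2}. Alon and Freiman \cite{AF} proved (\ref{llt}) for Bernoulli sums with at least $N^{2/3+\delta}$ distinct weights in $[1,N]$, under a divisibility condition.

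For general weights (\ref{llt}) fails, for at least two reasons. Let the $\xi_j$ be fair $0$--$1$ variables. If half of the weights equal $1$ and the others equal $N\gg\sqrt n$, the law of $S$ is a row of separated bells. It is Gaussian in $\Z^2$, not in $\Z$. If all weights but one are multiples of $3$, a single summand decides which residue class is missed. A general theorem must thus allow several dimensions and some exceptional summands. We show that these are the only obstructions, and we determine how many exceptions are needed.

The closest earlier results are of two kinds. The inverse theorems of Arak \cite{AZ}, Tao and Vu \cite{TV}, Nguyen and Vu \cite{NV} and Tao \cite{T} show that a concentrated sum has most of its jumps in a generalized progression. They do not give the asymptotic value of its probabilities. On the other hand, the law itself has been described in total variation for restricted summands. Daskalakis, Diakonikolas, O'Donnell, Servedio and Tan \cite{DD} treat summands in $\{0,\ldots,k\}$. They show that $S$ is $\e$-close either to a law on ${\rm poly}(k/\e)$ points, or to a dilated discretized Gaussian variable plus an independent residue. De, Long and Servedio \cite{DLS} treat summands taking values in a set of bounded cardinality. Kurauskas \cite{Ku} recently combined an inverse theorem with multivariate Gaussian approximation to bound the largest atom of $S$. We know of no earlier approximation with relative error which is valid for arbitrary summands.

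\vskip 3pt
Some definitions are needed. From now on the $X_j$ take countably many values in an arbitrary abelian group $\G$, and $\rho=\max_x\P\{S=x\}$. Let $g_{\mu,\Sigma}$ be the normal density on $\R^d$ with mean $\mu$ and covariance $\Sigma$. A \emph{Gaussian variable of dimension $d$} in $\G$ is a variable
$$G=x_0+\Phi(\widetilde G)+U_H .$$
Here $x_0\in\G$, $\Phi:\Z^d\to\G$ is a homomorphism, $\P\{\widetilde G=y\}$ is proportional to $g_{\mu,\Sigma}(y)$ on $\Z^d$, and $U_H$ is independent of $\widetilde G$ and uniform on a finite subgroup $H$. We call $G$ \emph{$\ell$-smooth} if
$$\sum_{k\in\Z^d\setminus\{0\}}e^{-2\pi^2k\cdot\Sigma k}\le e^{-\ell}.$$
This is the smoothing condition of \cite{MR}. By Poisson summation it implies, for $\ell\ge1$,
\begin{equation}\label{theta}
\P\{G=x\}=\frac{1+O(e^{-\ell})}{|H|}\sum_{y\in\Z^d:\ x-x_0-\Phi(y)\in H}g_{\mu,\Sigma}(y).
\end{equation}
If $\G=\Z$, then $H=\{0\}$, and for $d=1$ we recover the right side of (\ref{llt}).

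We write $U\approx_{\e,\eta}V$ if for every $B\subset\G$
$$\P\{U\in B\}\le e^\e\,\P\{V\in B\}+\eta\qquad\hbox{and}\qquad\P\{V\in B\}\le e^\e\,\P\{U\in B\}+\eta .$$
This relation, familiar from differential privacy, controls both the total variation distance and the relative error of point probabilities. Finally, let $T$ be the compact group of homomorphisms $t:\G\to\R/2\pi\Z$, with Haar probability $\dd t$, and put
$$Q(t)=\sum_{j=1}^n\big(1-|\E e^{it(X_j)}|^2\big),\qquad Z(\beta)=\int_Te^{-\beta Q(t)}\,\dd t .$$

The method has two parts. We first remove a small amount of probability from the summands, so that no remaining jump is significant at any frequency $t$. We then show that the remaining summands lift to $\Z^d$, where they behave classically. The use of the level sets of $Q$ goes back to Hal\'asz \cite{Ha}, and the splitting of each summand into a central and a rare part goes back to Kolmogorov \cite{Ko}. The first part is related to the bounds on the number of important generators of a Cayley graph in \cite{BK,HL}. Those bounds are polylogarithmic in the order of the group and are proved differently.

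Given finite sets $A_j\subset\G$, let $Y_j$ have the law of $X_j$ conditioned on $X_j\in A_j$, with $Y_j=0$ if this event has probability zero. All the $X_j$ and $Y_j$ are taken independent. Put
\begin{equation}\label{R}
R=\sum_{j=1}^n{\bf 1}_{\{X_j\notin A_j\}}(X_j-Y_j).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $0<\e\le1$, $1\le r\le\ell$ and $K=Cr\ell^3/\e^2$. Assume that
\begin{equation}\label{growth}
Z(1/K)\le e^rZ(1/2),
\end{equation}
which is automatically true if $r\ge\log(1/\rho)$. Then there are finite sets $A_j$ and an $\ell$-smooth Gaussian variable $G$, independent of $R$, of dimension at most $(2r+12)/\log(3\ell/\e^2)$, such that
$$\sum_{j=1}^n\P\{X_j\notin A_j\}\le K\qquad\hbox{and}\qquad S\approx_{\e,e^{-\ell}}G+R .$$
\end{theorem}

Thus $R$ has on average at most $K$ nonzero terms, whatever $n$ is. The theorem applies in particular to all weighted i.i.d. sums. When the steps are bounded, it is enough to delete weights.

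\begin{theorem}\label{weighted}
Let $\xi,\xi_1,\ldots,\xi_n$ be i.i.d. bounded integer valued variables, taking each of the values $0$ and $1$ with positive probability. Let $X_j=w_j\xi_j$ with arbitrary $w_j\in\G$. For $0<\e\le1$ and $1\le r\le\ell$ put
\begin{equation}\label{mstar}
m_*=\ell^3/\e^2\quad\hbox{if }\ \E(\xi-\E\xi)^3\ne0,\qquad m_*=\ell^2/\e\quad\hbox{otherwise}.
\end{equation}
Let $K=C_\xi\,rm_*$, where $C_\xi$ depends only on the law of $\xi$, and assume (\ref{growth}). Then there is a set $I$, containing all but at most $K$ indices, such that
$$\sum_{j\in I}w_j\xi_j\approx_{\e,e^{-\ell}}G=\Phi(\widetilde G)+U_H ,$$
where $G$ is $\ell$-smooth of dimension $d\le(2r+12)/\log(3m_*/\ell^2)$. Moreover there are $v_j\in\Z^d$, $j\in I$, with $w_j-\Phi(v_j)\in H$, such that the parameters $\mu,\Sigma$ of $G$ are the mean and the covariance of $\sum_{j\in I}v_j\xi_j$.
\end{theorem}

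The number of exceptions in Theorem \ref{weighted} is optimal in all three parameters $r,\ell,\e$. In Theorem \ref{main} it is optimal up to a factor $\log(\ell/\e)$.

\begin{theorem}\label{sharp}
Let $\P\{\xi=1\}=q=1-\P\{\xi=0\}$ with $0<q\le1/2$, and let $m_*$ be given by (\ref{mstar}). There is $c=c(q)>0$ such that the following holds whenever $\e\le c$ and $4\log m_*\le r\le\ell$.

{\rm (i)} There are $n\ge c\,rm_*$ positive integer weights with $\rho\ge e^{-r}$ such that no nonempty subsum of $\sum w_j\xi_j$ is $\approx_{\e,e^{-\ell}}$ to an $\ell$-smooth Gaussian variable in $\Z$, of any dimension.

{\rm (ii)} There are weights in some $\Z^D$ with $\rho\ge e^{-r}$ such that $S\approx_{\e,e^{-\ell}}G+R$, with $G$ $\ell$-smooth and independent of $R$, forces $\sum_j\P\{X_j\notin A_j\}\ge c\,rm_*/\log m_*$.
\end{theorem}

We give three consequences. The first is an asymptotic form of the inverse Littlewood--Offord theorem.

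\begin{corollary}\label{lo}
Let the $\xi_j$ be fair $0$--$1$ variables, and fix $a,b>0$ and $0<\gamma<1$. If $n$ is large and $\rho\ge n^{-a}$, one can delete at most $n^\gamma$ weights so that the remaining sum is $\approx_{\e,n^{-b}}$ to a $(b\log n)$-smooth Gaussian variable of dimension at most $2a/\gamma$, with $\e=O(n^{-\gamma}\log^3n)$.
\end{corollary}

The second concerns all polynomial densities. For $d=1$ we find again the exponent $2/3$ of Alon and Freiman.

\begin{corollary}\label{subset}
Let the $\xi_j$ be fair $0$--$1$ variables, and fix $d\ge1$, $\alpha>2/(d+2)$ and $b>0$. Let $w_1,\ldots,w_n$ be distinct integers in $[1,N]$, with $n\ge N^\alpha$ and $N$ large. One can delete $O(n/\log n)$ of them so that the remaining sum is $\approx_{\e,n^{-b}}$ to a $(b\log n)$-smooth Gaussian variable of dimension at most $d$, with $\e=O(n^{-1}\log^4n)$.
\end{corollary}

The third uses the flexibility of (\ref{growth}) to obtain bounds free of $n$.

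\begin{corollary}\label{bounded}
If the $X_j$ take values in $\{0,\ldots,k\}$, $k\ge1$, the conclusion of Theorem \ref{main} holds with $r=\ell=C'\log(2k/\e)$, where $C'$ is absolute. Thus $S$ is within $3\e$ of $G+R$ in total variation, and $R$ has on average $O(\e^{-2}\log^4(2k/\e))$ nonzero terms.
\end{corollary}

\section{Preliminaries.}

\subsection{Elementary facts}
The relation $\approx_{\e,\eta}$ is preserved by homomorphisms and by the addition of an independent variable. If $U\approx_{\e,\eta}W\approx_{\e,\eta}V$, then $U\approx_{2\e,(1+e^\e)\eta}V$. If conditional laws satisfy $\approx_{\e,\eta}$ outside an event of probability $\eta'$, the unconditional laws satisfy $\approx_{\e,\eta+\eta'}$.

We write $Q_X,Z_X$ when the family has to be specified. Since $u\le e^{-(1-u^2)/2}$ for $u\ge0$, we have $|\E e^{it(S)}|\le e^{-Q(t)/2}$. Fourier inversion then gives
\begin{equation}\label{rho}
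\rho\le Z(1/2).
\end{equation}
As $Z\le1$, condition (\ref{growth}) does hold for $r\ge\log(1/\rho)$.

If $X_j'$ is an independent copy of $X_j$, then $Q(t)=\sum_j\E(1-\cos t(X_j-X_j'))$. Every nonnegative combination $Q$ of the functions $1-\cos t(x)$ satisfies
\begin{equation}\label{par}
\sqrt{Q(t+s)}\le\sqrt{Q(t)}+\sqrt{Q(s)},\qquad Q(t+s)+Q(t-s)\le2Q(t)+2Q(s).
\end{equation}
The first inequality comes from $1-\cos u=|1-e^{iu}|^2/2$, and the second from $(1-\cos u)(1-\cos v)\ge0$.

\subsection{Balanced part of a family of random variables}
Let $\|u\|$ be the distance from $u$ to $2\pi\Z$. A family of independent variables $Y_j$ with finite supports $A_j$ is called \emph{$m$-balanced} if
$$\|t(a-b)\|^2\le Q_Y(t)/m\qquad\hbox{for all }t\in T,\hbox{ all }j\hbox{ and all }a,b\in A_j .$$
The next proposition plays for us the role of the extraction of a Bernoulli part.

\begin{proposition}\label{extract}
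Let $m,r\ge1$, $0<p\le1/4$ and $K\ge625\,mr/p$, and assume (\ref{growth}). There are finite sets $A_j$ of atoms of $X_j$ such that:

{\rm (a)} $\sum_j\P\{X_j\notin A_j\}\le K$, and $\P\{X_j\notin A_j\}\le p$ whenever $A_j\neq\emptyset$;

{\rm (b)} the conditioned variables $Y_j$, $A_j\ne\emptyset$, form an $m$-balanced family;

{\rm (c)} $Z_Y(1/4)\ge Z_X(1/2)$ and $Z_Y(1/m)\le e^{r+4}Z_Y(1/4)$.
\end{proposition}

\begin{proof}
Let $\lambda_j$ be the law of $X_j$ and $\beta=1/(\pi^2m)$. For a family $A=(A_j)$ put $M=\sum_j\lambda_j(A_j^c)$ and
$$Q_A(t)=\sum_j\sum_{a,b\in A_j}\lambda_j(a)\lambda_j(b)\big(1-\cos t(a-b)\big),\qquad Z_A(u)=\int e^{-uQ_A(t)}\dd t,$$
$$D_A(x)=\frac1{Z_A(\beta)}\int(1-\cos t(x))\,e^{-\beta Q_A(t)}\dd t .$$
Note that $Q_X-4M\le Q_A\le Q_X$.

Start from finite sets of atoms with $M\le p$. As long as there are $j$ and $a\in A_j$ with
$$\sum_{b\in A_j}\lambda_j(b)D_A(a-b)>1/25,$$
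remove $a$ from $A_j$. If this makes $\lambda_j(A_j^c)>p$, replace $A_j$ by $\emptyset$. The procedure ends after finitely many steps. Let $M_1$ be the total mass of the points $a$ removed by the first rule. At the end, $pM\le1+M_1$.

Removing $a$ decreases $Q_A(t)$ by $2\lambda_j(a)\sum_{b\in A_j}\lambda_j(b)(1-\cos t(a-b))$. By Jensen's inequality, this increases $\log Z_A(\beta)$ by at least $2\beta\lambda_j(a)/25$. The second rule does not decrease $Z_A(\beta)$, and initially $Z_A(\beta)\ge Z_X(1/2)$. At the end,
\begin{equation}\label{ZA}
Z_A(\beta)\le Z_A(1/K)\le e^{4M/K}Z_X(1/K)\le e^{r+4M/K}Z_X(1/2).
\end{equation}
Hence $M_1\le124\,m(r+4M/K)$, and so $pM\le125\,mr+\frac45pM$. Therefore $M\le K$, which gives (a). Since $Q_A\le Q_Y\le\frac{16}9Q_A\le2Q_X$, part (c) follows from (\ref{ZA}).

We turn to (b). Let $x=a-a'$ with $a,a'\in A_j$. We have $D_A(x)\le2D_A(a-b)+2D_A(a'-b)$. Averaging over $b\in A_j$ and using $\lambda_j(A_j)\ge3/4$, we get $D_A(x)\le16/75$.

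Put $h(t)=1-\cos t(x)$ and $f=e^{-\beta Q_A}$, and let $s\in T$ satisfy $\beta Q_A(s)\le1$. A trigonometric identity and (\ref{par}) give
$$h(t+s)h(t-s)=(h(s)-h(t))^2,\qquad f(t+s)f(t-s)\ge e^{-2}f(t)^2 .$$
By translation invariance and the inequality between arithmetic and geometric means,
$$\int hf=\frac12\int\big[(hf)(t+s)+(hf)(t-s)\big]\dd t\ge\frac1e\int\big(h(s)-h(t)\big)f(t)\,\dd t .$$
Thus $h(s)\le(1+e)D_A(x)<1$. We have shown that $\beta Q_A(s)\le1$ implies $\|s(x)\|<\pi/2$.

Now take any $t$ with $u=\|t(x)\|>0$, and an integer $k\ge1$ with $\pi/2\le ku\le\pi$. Then
$$1<\beta Q_A(kt)\le\beta k^2Q_A(t)\le\frac{Q_Y(t)}{mu^2},$$
which proves (b).
\end{proof}

\section{Gaussian approximation for balanced families.}\label{gauss}

In this section $(Y_j)$ is an $m$-balanced family with supports $A_j\ni0$, and $Q=Q_Y$, $Z=Z_Y$. We assume that
\begin{equation}\label{hyp}
1\le r\le\ell,\qquad m\ge C_0\ell^2,\qquad Z_*:=Z(1/m)\le e^rZ(1/4),
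\end{equation}
where $C_0$ is a sufficiently large absolute constant. All other constants in this section are absolute and do not depend on $C_0$. We replace $\G$ by the subgroup generated by the $A_j$, which changes none of the hypotheses.

Put $L=3200\,\ell$ and $T_u=\{t:Q(t)\le u\}$, and let $|T_u|$ be its Haar measure. From $Z(1/4)\le|T_{16\ell}|+e^{-2\ell}Z(1/8)$ and $Z(1/8)\le Z_*$ we obtain
\begin{equation}\label{level}
\tfrac12e^{-r}Z_*\le\tfrac12Z(1/4)\le|T_{16\ell}|\le|T_L|\le|T_m|\le eZ_* .
\end{equation}

\vskip 4pt\noindent{\it Step 1.} ({\it Lifting}) Given a finite subgroup $H$ and a homomorphism $\Phi:\Z^d\to\G$, let ${\mathcal L}(t)$ be empty if $t$ does not vanish on $H$. Otherwise let it be the coset of $2\pi\Z^d$ formed by the $\th\in\R^d$ such that $t(\Phi(y))=\th\cdot y$ modulo $2\pi$ for all $y\in\Z^d$.

\begin{proposition}\label{lift}
There are $d$, $H$, $\Phi$ and $\Z^d$-valued functions $\Y_j$ of $Y_j$, with $Y_j-\Phi(\Y_j)\in H$, such that $\Sigma=\sum_j{\rm Cov}(\Y_j)$ is positive definite. With $|\th|^2=\th\cdot\Sigma\th$, the following holds.

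{\rm (a)} $d\le(2r+4)/\log(m/(C_1\ell^2))\le2r$.

{\rm (b)} $|\th\cdot(y-y')|\le4|\th|/\sqrt m$ for any two values $y,y'$ of the same $\Y_j$, and $|k|\ge\sqrt m/4$ for $k\in\Z^d\setminus\{0\}$.

{\rm (c)} $Q(t)\le|\th|^2$ for $\th\in{\mathcal L}(t)$. For $t\in T_L$ there is $\th(t)\in{\mathcal L}(t)$ with $|\th(t)|^2\le3Q(t)$ and $|\th(t)\cdot\Y_j|\le\sqrt{L/m}$. These vectors $\th(t)$ span $\R^d$.

{\rm (d)} $\sqrt{\det\Sigma}\le2(C\ell)^d/Z(1/4)$.
\end{proposition}

\begin{proof}
Let $E$ be the set of pairs $(j,a)$ with $a\in A_j\setminus\{0\}$. Let $\tau:\Z^E\to\G$ be the surjective homomorphism sending the basis vector $e_{j,a}$ to $a$, and put $e_{j,0}=0$. For $\th\in\R^E$ write $\th_j(a)=\langle\th,e_{j,a}\rangle$ and
$$|\th|^2=\sum_j\Var\,\th_j(Y_j),\qquad\osc(\th)=\max_j\max_{a,b\in A_j}|\th_j(a)-\th_j(b)| .$$
The first expression defines a Euclidean norm.

Let $\Lambda$ be the group of $\th\in\R^E$ such that $\langle\th,f\rangle\in2\pi\Z$ for all $f\in\ker\tau$. Each $\th\in\Lambda$ defines $t_\th\in T$ by $t_\th(\tau f)=\langle\th,f\rangle$. The homomorphism $\th\mapsto t_\th$ is onto, with kernel $2\pi\Z^E$. Since $1-\cos u\le u^2/2$, and $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$,
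\begin{equation}\label{comp}
Q(t_\th)\le|\th|^2,\qquad\hbox{and}\qquad Q(t_\th)\ge|\th|^2/3\quad\hbox{if }\osc(\th)\le\pi .
\end{equation}
For $t\in T_L$, let $\th(t)\in\Lambda$ have as coordinates the representatives of the $t(a)$ nearest to $0$. As the family is balanced, $\osc(\th(t))\le\sqrt{L/m}$. By (\ref{comp}), $|\th(t)|^2\le3Q(t)$. Let $V$ be the linear span of these vectors.

\emph{Small oscillation.} Take $k\le\lfloor2r\rfloor+1\le3\ell$ linearly independent vectors $\th(t_1),\ldots,\th(t_k)$, and let $V'$ be their span. Put $\Delta=3\sqrt{\ell L}$. We may assume $\Delta\le\sqrt m/8$.

Let $v\in V'$. Round its coordinates in this basis to adjacent integers, independently and without bias. This gives a random $\gamma\in\Lambda\cap V'$. For any fixed form $\lambda(\th)=\th_j(a)-\th_j(b)$ we have
$$\E|\gamma-v|^2\le3kL/4\le\Delta^2/3,\qquad\E\lambda(\gamma-v)^2\le kL/(4m)\le1/3 .$$
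Hence some $\gamma\in\Lambda\cap V'$ satisfies both $|\gamma-v|\le\Delta$ and $|\lambda(\gamma-v)|\le1$.

If $\lambda(v)=2$, then $\|t_\gamma(a-b)\|\ge1$. By balance and (\ref{comp}), $m\le Q(t_\gamma)\le|\gamma|^2$, and so $|v|\ge\sqrt m/2$. By homogeneity,
\begin{equation}\label{osc}
\osc(v)\le4|v|/\sqrt m\qquad(v\in V').
\end{equation}

\emph{Dimension.} The ball of radius $\sqrt m/4$ in $V'$ contains a $4\Delta$-separated set of at least $(\sqrt m/(16\Delta))^k$ points. Rounding them gives as many $2\Delta$-separated points $\gamma\in\Lambda\cap V'$, of norm at most $3\sqrt m/8$. For two of them, (\ref{osc}) gives $\osc(\gamma-\gamma')\le3$. Hence $Q(t_\gamma-t_{\gamma'})\ge4\Delta^2/3>4L$ by (\ref{comp}).

By (\ref{par}), the sets $t_\gamma+T_L$ are disjoint and contained in $T_m$. So (\ref{level}) yields $(\sqrt m/(16\Delta))^k\le2e^{r+1}$. With $C_1\ell^2=256\Delta^2$ and $C_0\ge e^3C_1$, this gives
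$$k\le(2r+4)/\log(m/(C_1\ell^2))\le2r .$$
The value $k=\lfloor2r\rfloor+1$ is therefore impossible, and we may take $V'=V$. Thus $d=\dim V$ satisfies (a), and (\ref{osc}) holds on $V$.

\emph{The lattice.} Let $V_0\subset\Lambda$ be the subspace annihilating $\ker\tau$. Every small vector $\th\in V_0$ equals $\th(t_\th)$, so $V_0\subset V$. Also $\Lambda\subset V_0+2\pi{\mathbb Q}^E$, because $\Lambda$ is defined by linear congruences with integer coefficients. Hence $V$ is spanned by rational vectors.

Let $u_1,\ldots,u_d$ be a basis of the lattice $V\cap\Z^E$, and use it to identify $V$ with $\R^d$. The map $\iota(f)=(\langle u_i,f\rangle)_{i\le d}$ sends $\Z^E$ onto $\Z^d$, and $\langle\th,f\rangle=\th\cdot\iota(f)$ for $\th\in V$. Put $H=\tau(\ker\iota)$. An element of $\ker\iota$ annihilates $V_0$, so a nonzero multiple of it lies in $\ker\tau$. Thus $H$ is a finitely generated torsion group, and is finite.

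Let $\Phi$ be the composition of $\tau$ with a homomorphic right inverse of $\iota$, so that $\tau(f)-\Phi(\iota f)\in H$ for all $f$. Put $\Y_j=\iota(e_{j,Y_j})$. Then $Y_j-\Phi(\Y_j)\in H$, and $\th\cdot\Y_j=\th_j(Y_j)$ for $\th\in V$. In particular the two definitions of $|\th|$ agree. Moreover ${\mathcal L}(t)=\{\th\in\Lambda\cap V:t_\th=t\}$, and (c) follows. Part (b) follows from (\ref{osc}), since a nonzero integer vector has oscillation at least $1$.

\emph{Volume.} For the metric $|\cdot|$, the torus $V/2\pi\Z^d$ has volume $(2\pi)^d\sqrt{\det\Sigma}$. It therefore contains a $4\Delta$-separated set of at least $\sqrt{\det\Sigma}/(C\ell)^d$ points. Round them to points $\gamma\in\Lambda\cap V$, which are $2\Delta$-separated in the torus. If $t_\gamma+s=t_{\gamma'}+s'$ with $s,s'\in T_L$, then $\gamma-\gamma'$ is congruent to $\th(s')-\th(s)$, whose norm is at most $2\sqrt{3L}<2\Delta$. So the sets $t_\gamma+T_L$ are disjoint, and (\ref{level}) gives (d).
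\end{proof}

\vskip 4pt\noindent{\it Step 2.} ({\it Periodization}) By Proposition \ref{lift}(b), the points of a coset ${\mathcal C}$ of $2\pi\Z^d$ are $\sqrt m$-separated. At most one of them has norm less than $\sqrt m/2$, and at most $(i+2)^d$ have norm less than $(i+1)\sqrt m/2$. Since $d\le2\ell$,
\begin{equation}\label{tail}
\sum_{\th\in{\mathcal C},\,|\th|\ge\sqrt m/2}e^{-|\th|^2/16}\le\sum_{i\ge1}(i+2)^de^{-i^2m/64}\le e^{-L}.
\end{equation}
For a Schwartz function $f$ on $\R^d$ put $\hat f(\th)=\int f(y)e^{i\th\cdot y}\dd y$ and
$$f_*(x)=\frac1{|H|}\sum_{y\in\Z^d:\ x-\Phi(y)\in H}f(y).$$
Poisson summation gives $\widehat{f_*}(t):=\sum_xf_*(x)e^{it(x)}=\sum_{\th\in{\mathcal L}(t)}\hat f(\th)$.

\begin{lemma}\label{period}
If $|\hat f(\th)|\le3e^{-|\th|^2/8}$ for all $\th$, then $|\sum_xf_*(x)-\hat f(0)|\le3e^{-L}$, and
$$\int_T\big|\widehat{f_*}(t)-{\bf 1}_{T_L}(t)\hat f(\th(t))\big|\,\dd t\le7e^{-L/32}Z_* .$$
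\end{lemma}

\begin{proof}
On $T_L$, and in particular at $t=0$, the integrand is at most $3e^{-L}$ by (\ref{tail}). Outside $T_L$, Proposition \ref{lift}(c) and (\ref{tail}) bound it by $6e^{-Q(t)/16}\le6e^{-L/32}e^{-Q(t)/m}$. We conclude by (\ref{level}).
\end{proof}

Let $G(\mu,\Sigma')$ denote the Gaussian variable built from $\Phi$, $H$, $g_{\mu,\Sigma'}$ and $x_0=0$. If $\Sigma'\ge\Sigma/2$, then (\ref{tail}) shows that it is $L$-smooth, and that $|\sum_{y\in\Z^d}g_{\mu,\Sigma'}(y)-1|\le e^{-L}$.

\vskip 4pt\noindent{\it Step 3.} ({\it Relative error}) For $z\in{\mathbb C}^d$ put $|z|^2=|\Re z|^2+|\Im z|^2$. The dot product is extended bilinearly.

\begin{proposition}\label{compare}
Let $\Sigma/2\le\Sigma'\le\Sigma$, $g=g_{\mu,\Sigma'}$ and $0<\delta\le1/2$. Let $F$ be entire on ${\mathbb C}^d$, with $F(0)=1$ and $|F(z)-1|\le\delta$ for $|z|\le15\sqrt L$. If a $\G$-valued variable $W$ satisfies
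\begin{equation}\label{L1}
\int_T\big|\E e^{it(W)}-{\bf 1}_{T_L}(t)(F\hat g)(\th(t))\big|\,\dd t\le10e^{-L/32}Z_*,
\end{equation}
then $W\approx_{2\delta,e^{-3\ell}}G(\mu,\Sigma')$.
\end{proposition}

\begin{proof}
Let $|\cdot|'$ be the norm associated with $\Sigma'$. Let $P$ be the Taylor polynomial of $F$ at $0$ of degree $k=\lceil L\rceil$. The bound on $F$ holds for $|z|'\le10\sqrt L$. By Cauchy's inequality on complex lines, the homogeneous part of degree $i\ge1$ of $F$ is at most $\delta s^i$ in modulus, where $s=|z|'/(10\sqrt L)$. Hence $|F-P|\le2^{-L}$ at the points $\th(t)$, $t\in T_L$, where $s\le1/2$.

For every $z$ we have $\sum_{i=1}^ks^i\le\max(1,(2s)^k)$. Also $(2s)^k\le e^{-k}e^{2eks^2}$, because $\log u\le u^2/(2e)$. Therefore
\begin{equation}\label{P}
|P(z)-1|\le\delta+e^{-L}e^{|z|'^2/8}\qquad(z\in{\mathbb C}^d).
\end{equation}
Define $f$ by $\hat f=P\hat g$. By (\ref{P}), $|\hat f(\th)|\le3e^{-3|\th|'^2/8}\le3e^{-|\th|^2/8}$. Lemma \ref{period}, (\ref{L1}) and Fourier inversion now give
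\begin{equation}\label{sup}
\sup_x|\P\{W=x\}-f_*(x)|\le18e^{-100\ell}Z_*,\qquad\Big|\sum_xf_*(x)-1\Big|\le3e^{-L}.
\end{equation}

We next compare $f$ with $g$. Shifting the contour in the inversion formula gives
$$f(y)=g(y)\,\E P\big({\mathcal N}-i\Sigma'^{-1}(y-\mu)\big),$$
where ${\mathcal N}$ is centered normal with covariance $\Sigma'^{-1}$. Put $D(y)=(y-\mu)\cdot\Sigma'^{-1}(y-\mu)$ and $g_1=g_{\mu,4\Sigma'/3}$. We have $\E e^{|{\mathcal N}|'^2/8}=(4/3)^{d/2}$ and $e^{D/8}g=(4/3)^{d/2}g_1$. Since $(4/3)^d\le e^\ell$, (\ref{P}) yields
\begin{equation}\label{fg}
|f(y)-g(y)|\le\delta g(y)+e^{\ell-L}g_1(y).
\end{equation}

It remains to sum the uniform estimate (\ref{sup}). Let $\Omega=\Phi(\{y\in\Z^d:D(y)\le64\ell\})+H$. Then
$$g_*(\Omega^c)\le e^{-8\ell}(4/3)^{d/2}\sum_yg_1(y)\le e^{-6\ell}.$$
To bound $|\Omega|$, let $g_0=g_{0,\Sigma'}$. We have $g(y+\kappa)+g(y-\kappa)\ge2e^{-D(y)/2}g_0(\kappa)$. Summing over $\kappa\in\Phi^{-1}(H)$ gives $g_*(x)\ge e^{-32\ell}(g_0)_*(0)$ for $x\in\Omega$. By Proposition \ref{lift}(c) and (\ref{level}),
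$$(g_0)_*(0)=\int_T\sum_{\th\in{\mathcal L}(t)}e^{-|\th|'^2/2}\,\dd t\ge e^{-24\ell}|T_{16\ell}|\ge e^{-26\ell}Z_* .$$
As $g_*$ has total mass at most $2$, we get $|\Omega|\le2e^{58\ell}/Z_*$.

By (\ref{sup}), it follows that $\sum_{x\in\Omega}|\P\{W=x\}-f_*(x)|\le e^{-30\ell}$. By (\ref{fg}), $\sum_{x\notin\Omega}|f_*(x)|\le2e^{-6\ell}$. Comparing total masses, we find $\P\{W\notin\Omega\}\le3e^{-6\ell}$. Hence $\sum_x|\P\{W=x\}-f_*(x)|\le6e^{-6\ell}$. Using (\ref{fg}) once more, we obtain for every $B$, with $G=G(\mu,\Sigma')$,
$$|\P\{W\in B\}-\P\{G\in B\}|\le\delta\,\P\{G\in B\}+8e^{-6\ell}.$$
Since $(1-\delta)^{-1}\le\min(2,e^{2\delta})$ and $16e^{-6\ell}\le e^{-3\ell}$, the proposition follows.
\end{proof}

\vskip 4pt\noindent{\it Step 4.} ({\it Cumulants}) For a set $J$ of indices, let $\mu_J$ and $\Sigma_J$ be the mean and the covariance of $\sum_{j\in J}\Y_j$. Let $|z|\le15\sqrt L$ and $\zeta_j=z\cdot(\Y_j-\E\Y_j)$. Proposition \ref{lift}(b) gives $|\zeta_j|\le60\sqrt{L/m}$, which is small, and $\sum_j\E|\zeta_j|^2=|z|^2$. Expanding $\log\E e^{i\zeta_j}$, we obtain
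\begin{equation}\label{cum}
\prod_{j\in J}\E e^{iz\cdot\Y_j}=\exp\Big(iz\cdot\mu_J-\tfrac12z\cdot\Sigma_Jz+O\big(\ell^{3/2}/\sqrt m\big)\Big).
\end{equation}
The error is $O(\ell^2/m)$ if all the $\E\zeta_j^3$ vanish. We also note that
\begin{equation}\label{char}
\E e^{it(Y_j)}=\E e^{i\th(t)\cdot\Y_j}\qquad(t\in T_L).
\end{equation}

\section{Proof of Theorem \ref{main}}

Let $m=C_2\ell^3/\e^2$, with $C_2$ a large absolute constant. Apply Proposition \ref{extract} with $p=1/4$, which is possible if $C\ge2500\,C_2$. Let $I=\{j:A_j\ne\emptyset\}$ and $p_j=\P\{X_j\notin A_j\}$. Translating the $X_j$ does not change the terms of (\ref{R}) with $j\in I$, so we may assume that $0\in A_j$ for $j\in I$.

The family $(Y_j)_{j\in I}$ satisfies (\ref{hyp}) with $r+4$ and $\ell'=\ell+4$ in place of $r$ and $\ell$. We use the notation of Section \ref{gauss} for these values. Put $\Sigma_j={\rm Cov}(\Y_j)$ and
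$$\Sigma^0=\sum_{j\in I}(1-2p_j)\Sigma_j,\qquad\Sigma^1=\sum_{j\in I}(1-p_j)\Sigma_j,\qquad G=G(\mu_I,\Sigma^0).$$
Both matrices lie between $\Sigma/2$ and $\Sigma$. So $G$ is $\ell$-smooth, and Proposition \ref{lift}(a) gives the announced bound on its dimension.

\vskip 4pt\noindent{\it Step 1.} ({\it Conditioning}) Condition on the set of indices with $X_j\notin A_j$ and on the corresponding values $X_j$. Let $S^\dagger$ be the sum of these values, and let $J=\{j\in I:X_j\notin A_j\}$. Conditionally, $S$ and $G+R$ are distributed as $S^\dagger+W$ and $S^\dagger+W'$, where
$$W=\sum_{j\in I\setminus J}Y_j,\qquad W'=G-\sum_{j\in J}Y_j .$$
We compare both variables with $G(\mu_{I\setminus J},\Sigma^1)$. With $\Xi=\sum_{j\in I}({\bf 1}_J(j)-p_j)\Sigma_j$, we have
\begin{equation}\label{Xi}
\Sigma_{I\setminus J}=\Sigma^1-\Xi,\qquad\Sigma^0+\Sigma_J=\Sigma^1+\Xi .
\end{equation}

\vskip 4pt\noindent{\it Step 2.} ({\it Typical sets $J$}) For $|\th|=1$, the numbers $\th\cdot\Sigma_j\th$ have sum $1$, and each is at most $4/m$ by Proposition \ref{lift}(b). Hoeffding's inequality gives $\P\{|\th\cdot\Xi\th|>u\}\le2e^{-u^2m/2}$. Take $u=5\sqrt{\ell'/m}$ and use a $1/4$-net of the unit sphere with at most $9^d\le9^{2\ell'}$ points. Outside an event of probability $e^{-3\ell'}$, we get
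\begin{equation}\label{good1}
|z\cdot\Xi z|\le10\sqrt{\ell'/m}\,|z|^2\qquad(z\in{\mathbb C}^d).
\end{equation}
Next, let $\varphi_j(t)=\E e^{it(Y_j)}$. Averaging over $J$,
$$\E\prod_{j\in I\setminus J}|\varphi_j(t)|=\prod_{j\in I}\big(1-(1-p_j)(1-|\varphi_j(t)|)\big)\le e^{-3Q_Y(t)/8}.$$
The integral of the right side outside $T_L$ is at most $e^{-L/4}Z_*$. By Markov's inequality, outside another event of probability $e^{-3\ell'}$,
\begin{equation}\label{good2}
\int_{T\setminus T_L}\prod_{j\in I\setminus J}|\varphi_j(t)|\,\dd t\le e^{-L/32}Z_* .
\end{equation}

\vskip 4pt\noindent{\it Step 3.} ({\it Conclusion}) Fix $J$ satisfying (\ref{good1}) and (\ref{good2}), and let $g=g_{\mu_{I\setminus J},\Sigma^1}$. Define entire functions $F$ and $F'$ by
$$F(z)\hat g(z)=\prod_{j\in I\setminus J}\E e^{iz\cdot\Y_j},\qquad F'(z)\hat g(z)=\hat g_{\mu_I,\Sigma^0}(z)\prod_{j\in J}\E e^{-iz\cdot\Y_j}.$$
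By (\ref{cum}), (\ref{Xi}) and (\ref{good1}), both equal $1+O(\ell^{3/2}/\sqrt m)$ for $|z|\le15\sqrt L$. If $C_2$ is large, this error is at most $\delta=\e/4$.

The pair $(W,F)$ satisfies (\ref{L1}) by (\ref{char}) and (\ref{good2}). The pair $(W',F')$ satisfies it by (\ref{char}) and Lemma \ref{period} applied to $g_{\mu_I,\Sigma^0}$, whose total mass on $\Z^d$ is within $e^{-L}$ of $1$. Applying Proposition \ref{compare} twice, we get $W\approx_{\e,3e^{-3\ell'}}W'$. Now add $S^\dagger$ and remove the conditioning. The final additive error is at most $5e^{-3\ell'}\le e^{-\ell}$. \qed

\section{Proof of Theorem \ref{weighted}}\label{sw}

Let $m=C_2m_*$, where the large constant $C_2$ now depends on the law of $\xi$. Apply Proposition \ref{extract} with $p\le1/4$ smaller than every atom of $\xi$. Each $A_j$ is then either empty or the whole support of $X_j$. So $I=\{j:A_j\neq\emptyset\}$ misses at most $K$ indices, and $Y_j$ is distributed as $w_j\xi_j$ for $j\in I$. We use Section \ref{gauss} with $r+4$ and $\ell+4$, as before.

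For a value $k$ of $\xi$, let $y_{j,k}$ be the value of $\Y_j$ when $Y_j=kw_j$, and put $v_j=y_{j,1}$. For $t\in T_L$, the number $\th(t)\cdot(y_{j,k}-kv_j)$ is a multiple of $2\pi$. By Proposition \ref{lift}(c), its modulus is at most $(1+|k|)\sqrt{L/m}<2\pi$, so it vanishes. As the $\th(t)$ span $\R^d$, we have $y_{j,k}=kv_j$. Thus $\Y_j$ is distributed as $v_j\xi_j$.

Let $g=g_{\mu_I,\Sigma}$, and define $F$ by $F(z)\hat g(z)=\prod_{j\in I}\E e^{iz\cdot\Y_j}$. In both cases of (\ref{mstar}), formula (\ref{cum}) gives $|F(z)-1|\le\e/2$ for $|z|\le15\sqrt L$. For $W=\sum_{j\in I}Y_j$, the integrand in (\ref{L1}) vanishes on $T_L$ and is at most $e^{-Q_Y(t)/2}\le e^{-L/4}e^{-Q_Y(t)/m}$ elsewhere. Propositions \ref{compare} and \ref{lift}(a) complete the proof. \qed

\section{Proof of Theorem \ref{sharp}}

Let $\kappa=3$ if $q<1/2$ and $\kappa=4$ if $q=1/2$. In this section constants depend on $q$ only. The hypotheses imply $e^{-\ell/4}\le\e$.

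\begin{lemma}\label{obst}
Let $S=\sum w_j\xi_j$ with positive integer weights, and put $\sigma^2=\sum w_j^2$. Let $R=\sum_{j\in J}w_j\xi_j$. Suppose that $S\approx_{\e,e^{-\ell}}G+R$, where $G$ is an $\ell$-smooth Gaussian variable in $\Z$, independent of $R$. If $e^{-\ell/4}\le\e$ and $\e$ is small enough, then
$$\ell^{\kappa/2}\sum_{j\notin J}(w_j/\sigma)^\kappa\le C\e .$$
\end{lemma}

\begin{proof}
Completing the square and using smoothness, we find $a\in\R$ and $s\ge0$ such that
\begin{equation}\label{lap}
\E e^{vG}=(1+O(e^{-\ell}))\,e^{va+v^2s^2/2}\qquad(v\in\R).
\end{equation}
Each of the events $\{G\ge a+s/2\}$ and $\{G\le a-s/2\}$ has probability bounded below. This is trivial if $s=0$. Otherwise it follows from the Paley--Zygmund inequality for $e^{\pm2(G-a)/s}$. Also $\P\{|R-\E R|\le\sigma\}\ge3/4$. Transferring these bounds to $S$ and applying Chebyshev's inequality, we get $s+|a+\E R-\E S|\le C\sigma$. By Hoeffding's lemma, both $U=S$ and $U=G+R$ therefore satisfy
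$$\E e^{v(U-\E S)/\sigma}\le Ce^{Cv^2}\qquad(v\in\R).$$

Let $h(x)=e^{v(x-\E S)/\sigma}$ with $|v|\le3c_0\sqrt\ell$, where $c_0>0$ is small. Truncating $h$ at the level $e^{\ell/2}$ changes $\E h(U)$ by at most $e^{-\ell/2}\,\E h(U)^2\le Ce^{-\ell/4}$. Integrating over level sets, the two truncated expectations agree up to a factor $e^\e$ and an additive error $e^{-\ell/2}$. Since $\E h(S)\ge1$, we obtain $|\log\E h(S)-\log\E h(G+R)|\le C\e$.

Put $\psi(x)=\log(1-q+qe^x)$. By (\ref{lap}), $\sum_{j\notin J}\psi(vw_j/\sigma)$ differs by $O(\e)$ from a quadratic polynomial in $v$ on this range. Take the third difference at $v=0,-c_0\sqrt\ell,-2c_0\sqrt\ell,-3c_0\sqrt\ell$. With $x_j=c_0\sqrt\ell\,w_j/\sigma$, this gives
$$\sum_{j\notin J}\int_{[0,x_j]^3}\psi'''(-s_1-s_2-s_3)\,\dd s\le C\e .$$
Now $\psi'''=\psi'(1-\psi')(1-2\psi')$ is positive on $(-\infty,0)$, and $\psi'''(-s)\ge cs^{\kappa-3}$ on $(0,3]$. So the $j$-th integral is at least $c\min(1,x_j)^\kappa$. For small $\e$ all these $x_j$ are less than $1$, and the lemma follows.
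\end{proof}

Put $M=\lfloor c_1m_*\rfloor$, with $c_1>0$ small. Then $M\ge1$ if $\e$ is small.

(i) Take $M$ copies of each of the weights $1,2,\ldots,2^{D-1}$, where $D=\lfloor r/2\rfloor$. Then $n\ge c\,rm_*$ and $1/\rho\le M2^D\le e^r$. Consider a nonempty subfamily, and let $\sigma^2=\sum w_j^2$, all sums being over the subfamily. Splitting the weights at $u=\sigma/\sqrt M$ gives $\sum w_j\le2Mu+\sigma^2/u=3\sqrt M\sigma$. By H\"older's inequality,
$$\sum(w_j/\sigma)^\kappa\ge\Big(\sigma\Big/\sum w_j\Big)^{\kappa-2}\ge(9M)^{-(\kappa-2)/2}.$$
If the subsum were close to a smooth Gaussian variable, Lemma \ref{obst} with $J=\emptyset$ would give $M\ge m_*/C$. This is false for small $c_1$.

(ii) Take $M$ copies of each basis vector of $\Z^D$, where $D=\lfloor r/\log(M+1)\rfloor$. Then $\rho\ge(M+1)^{-D}\ge e^{-r}$. Let $J$ be the set of $j$ such that $A_j$ does not contain both values of $X_j$. Then $R=\sum_{j\in J}w_j\xi_j$ up to a constant, and $\sum_j\P\{X_j\notin A_j\}\ge q|J|$.

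Project on one coordinate, and let $M'$ be the number of copies of the corresponding basis vector which are not in $J$. Lemma \ref{obst} gives $M'\le C\e(M/\ell)^{\kappa/2}$, and this is at most $M/2$ for small $c_1$. Hence $|J|\ge MD/2\ge c\,rm_*/\log m_*$. \qed

\section{Application to Subset Sums and Bounded Summands.}

\begin{proof}[Proof of Corollary \ref{lo}]
Apply Theorem \ref{weighted} with $r=a\log n$, $\ell=\max(a,b)\log n$ and $\e=C_\xi r\ell^2n^{-\gamma}$. Then $K=n^\gamma$, and the dimension is an integer not exceeding $2a/\gamma+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subset}]
Chebyshev's inequality gives $\rho\ge c/(N\sqrt n)$, and $N\le n^{1/\alpha}$. Apply Theorem \ref{weighted} with $r=\ell$ a large multiple of $\log n$, and $\e=n^{-1}\log^4n$. Then $K=O(n/\log n)$, and the dimension $D$ is bounded. In the notation of Section \ref{sw}, $m$ is of order $n/\log^2n$.

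The vectors $v_j$, $j\in I$, are distinct because $\Phi(v_j)=w_j$. They span $\R^D$ because $\Sigma$ is positive definite. By Proposition \ref{lift}(b), they lie in the ellipsoid $\{v:v\cdot\Sigma^{-1}v\le16/m\}$. Blichfeldt's inequality \cite{Bl} states that a finite subset of $\Z^D$ whose convex hull has volume $\upsilon>0$ has at most $D!\,\upsilon+D$ points. Applied to $0$ and the $v_j$, it gives
$$\sqrt{\det\Sigma}\ge c\,n\,m^{D/2}.$$
On the other hand, Propositions \ref{lift}(d) and \ref{extract}(c), together with (\ref{rho}), give
$$\sqrt{\det\Sigma}\le2(C\ell)^D/\rho\le n^{1/\alpha+1/2+o(1)}.$$
Hence $D+1\le2/\alpha+o(1)<d+2$ for large $N$, that is, $D\le d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
Let $\sigma^2=\Var(S)$, and identify $T$ with $[-\pi,\pi)$. As $Q(t)\le\sigma^2t^2$, we have $Z(1/2)\ge c/(1+\sigma)$.

Put $\nu(x)=\sum_j\P\{|X_j-X_j'|=x\}$. Since $\sum_{x=1}^kx^2\nu(x)=2\sigma^2$, some $x\ge1$ has $\nu(x)\ge2\sigma^2/k^3$. From $Q(t)\ge\nu(x)(1-\cos xt)$ and $Z\le1$ we get $Z(1/K)\le C\sqrt{k^3K}/(1+\sigma)$. For $r=\ell$, the ratio $Z(1/K)/Z(1/2)$ is thus $O(k^{3/2}\ell^2/\e)$. This is at most $e^\ell$ when $\ell=C'\log(2k/\e)$ with $C'$ large, so (\ref{growth}) holds.
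\end{proof}

\section{Concluding Remarks and Open Problems.}

\subsection{Random scenery and partitions}
Let $(\xi_x)$ be an i.i.d. scenery whose law is as in Theorem \ref{weighted}, and let $(U_k)$ be any sequence of sites independent of it. Given $(U_k)$, the sum $\sum_{k\le n}\xi_{U_k}$ is a weighted sum whose weights are the local times, and it takes $O(n)$ values. So Theorem \ref{weighted} applies conditionally with $r=O(\log n)$, whatever the self-intersections of $(U_k)$.

Similarly, the partitions of $N$ into distinct parts from an arbitrary set are counted by a point probability of $\sum_{a\le N}a\xi_a$, with independent Bernoulli variables $\xi_a$ of varying parameters; see \cite{GW}. Theorem \ref{main} applies to this model with $r=O(\log N)$.

\subsection{The number of exceptions}
Our results do not decide when the one-dimensional formula (\ref{llt}) holds. They reduce this question to the same one for $G+R$. Two quantitative questions also remain open.

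\vskip 3pt\noindent{\bf Problem I.} Can the bound $K$ of Theorem \ref{main} be divided by $\log(\ell/\e)$, so as to match Theorem \ref{sharp}(ii)?

\vskip 3pt\noindent{\bf Problem II.} The factor $\ell^3$ is imposed by the relative error at probabilities of size $e^{-\ell}$. What is the optimal number of exceptions if one only asks for an approximation in total variation?

\end{document}
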